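\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\gess}{\mathfrak g^{\rm ess}_V}
\newcommand{\step}[1]{\par\medskip\noindent{\bfseries\boldmath #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}
\newtheorem*{conventions*}{Conventions}

\begin{document}

\par\noindent{\LARGE\bf
A short proof of the group classification\\
of (1+2)-dimensional linear Schr\"odinger equations\\
with complex-valued potentials\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
Kurujyibwami, Popovych and Popovych classified the Lie symmetries of linear Schr\"odinger equations
with two space variables and an arbitrary smooth complex-valued potential, obtaining twenty cases.
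We give a short self-contained proof of their theorem.
An eigenvector argument shows that two symmetries with independent time components make the potential
equivalent to a stationary one that is homogeneous along logarithmic spirals.
The classifying condition then splits by degree.
For any other potential, at most one generator has to be added to those that fix time.
The proof needs neither the theory of semi-normalized classes
nor Lie's classification of algebras of vector fields on the line.
We also check that all twenty cases occur and are inequivalent under arbitrary point transformations,
and we correct misprints in three of them.
}

\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A differential equation with a free functional parameter is a family of equations,
some of which have more symmetries than the others.
Group classification, which goes back to Lie and was put into its present form by Ovsiannikov~\cite{Ovs},
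asks for these exceptional equations up to point transformations.
The answer is usually a table and the proof a tree of cases.
The smaller the tree, the easier it is to check the table.

We consider the class~$\mathcal F$ of equations
\begin{equation}\label{eq:class}
L_V\psi:=i\psi_t+\Delta\psi+V(t,x)\psi=0,\qquad x=(x_1,x_2),
\end{equation}
with smooth complex-valued potentials~$V$.
Symmetries of such equations with real potentials were studied by Niederer~\cite{Nie72,Nie74} and Boyer~\cite{Boy},
and Boyer's list of stationary potentials was revised by Nikitin~\cite{Nik}.
Complex time-dependent potentials were classified in~\cite{KBP} for one space variable.
The class~$\mathcal F$ was classified by Kurujyibwami, Popovych and Popovych~\cite[Section~8]{KPP};
see also the thesis~\cite{Kur}.
Their result is Theorem~\ref{thm:main} below.

The proof in~\cite{KPP} first branches according to the symmetries that fix time.
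Inside each branch it then normalizes up to three further generators simultaneously.
It relies on Lie's classification of algebras of vector fields on the line,
and in one branch also on the equivalence groupoid of an auxiliary subclass
and on the theory of semi-normalized classes developed in that paper.

We avoid these tools by making three changes.
First, we take potentials modulo functions of~$t$ and project symmetries to the $(t,x)$-space.
All the brackets and shifts that we need are then expressed through one first-order operator.
Second, we deal with two or more independent time components once, before any branching
(Lemma~\ref{lem:spiral}). This is the main step.
A single equation then yields five of the twenty cases,
and in the other fifteen at most one generator with a nonzero time component has to be normalized.
Third, the longest branch of the original proof is controlled by one identity (Lemma~\ref{lem:rank1}).

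The list itself, the elementary transformations and the invariants $k$ and~$r$ come from~\cite{KPP},
where the latter are denoted by $k_3$ and~$r_0$.
So do the normal forms of translations in Lemma~\ref{lem:rank1} and the reduction to quadratic potentials for $r=2$.
The first paragraph of the proof of Lemma~\ref{lem:groupoid} condenses the argument of \cite[Theorem~1]{KP}.
Computing symmetries by commuting operators is classical~\cite{Boy,Mil,Nie72}.
For real potentials, our projection corresponds to the known passage
to Noether symmetries of the classical Lagrangian, cf.~\cite{PT}.
Whatever we use from these sources is proved here.

Section~\ref{sec:prelim} describes the point transformations and the Lie symmetries in~$\mathcal F$.
Section~\ref{sec:classification} contains the theorem and its proof,
and Section~\ref{sec:conclusion} comments on the argument.

\begin{conventions*}
All objects are smooth and all considerations are local.
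Domains in the $(t,x)$-space are connected and have connected sections $t=\mathrm{const}$.
As usual, an equation is identified with the submanifold of the jet space defined by it and by its complex conjugate.
Symmetry algebras are real, and repeated indices are summed.
\end{conventions*}

\section{Preliminary symmetry analysis}\label{sec:prelim}

\begin{notation*}
A dot over a letter means $\dd/\dd t$, a star means complex conjugation, and $u\cdot v=u_1v_1+u_2v_2$.
The standard basis of~$\mathbb R^2$ is $e_1,e_2$, the identity matrix is~$E$, and $Rx=(-x_2,x_1)$.
Thus $\e^{\vartheta R}$ is the rotation by the angle~$\vartheta$.
The polar angle of~$x$ is~$\phi$, and
\[
J=Rx\cdot\nabla=\p_\phi,\qquad
\omega=\e^{-tR}x=(x_1\cos t+x_2\sin t,\,-x_1\sin t+x_2\cos t).
\]
We write $F\equiv G$ if $F-G$ is a complex-valued function of~$t$ alone.
\end{notation*}

\subsection{Equivalence groupoid}

By the chain rule, each of the following transformations maps $L_V\psi=0$ to $L_{\tilde V}\tilde\psi=0$.
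Variables that are not mentioned remain unchanged.
\begin{itemize}\itemsep=0.3ex
\item
\emph{Time changes}, with $\dot T>0$ and $m=\ddot T/\dot T$:
\[
\tilde t=T(t),\quad \tilde x=\dot T^{1/2}x,\quad \tilde\psi=\e^{im|x|^2/8}\psi,\quad
\dot T\tilde V=V+\tfrac1{16}(2\dot m-m^2)|x|^2-\tfrac i2m.
\]
\item
\emph{Shifts}: $\tilde x=x+y(t)$, \ $\tilde\psi=\e^{i\dot y\cdot x/2}\psi$, \
$\tilde V=V+\frac12\ddot y\cdot x-\frac14|\dot y|^2$.
\item
\emph{Rotations and reflections}: $\tilde x=Ox$, \ $\tilde V=V$, with a constant orthogonal matrix~$O$.
\item
\emph{Gauge transformations}: $\tilde\psi=\e^{ig(t)}\psi$, \ $\tilde V=V+\dot g$, with complex-valued~$g$.
\item
\emph{Time reversal}: $\tilde t=-t$, \ $\tilde\psi=\psi^*$, \ $\tilde V=V^*$.
\end{itemize}
We call their compositions \emph{equivalence transformations}.
Gauge transformations allow us to drop any summand of~$V$ that depends only on~$t$,
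and we do so without further mention.

\begin{lemma}\label{lem:groupoid}
Every point transformation between two equations from~$\mathcal F$ is a map $\psi\mapsto\psi+C(t,x)$,
where $C$ solves the source equation, followed by an equivalence transformation.
\end{lemma}

\begin{proof}
Let the transformation be $\tilde t=X^0$, $\tilde x=X=(X^1,X^2)$, $\tilde\psi=\Psi$,
with components depending on $(t,x,\psi,\psi^*)$.
Let $\D_a$, $a=1,2$, be the total derivatives with respect to~$x_a$, and let $j,l$ run through $0,1,2$.
Applying $\D_a\D_a$ to $\tilde\psi(X^0,X)=\Psi$ gives
\[
\tilde\psi_{jl}\,(\D_aX^j)(\D_aX^l)=\D_a\D_a\Psi-\tilde\psi_j\,\D_a\D_aX^j .
\]
Second derivatives enter the right-hand side only through $\Delta\psi$ and $\Delta\psi^*$,
so on the source equation this side is a function of the first-order jet.
Over a fixed first-order jet, the target equation prescribes $\tilde\psi_{11}+\tilde\psi_{22}$
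and leaves the second derivatives otherwise free. Hence
\[
\big((\D_aX^j)(\D_aX^l)\big)_{j,l}=\lambda\operatorname{diag}(0,1,1)
\]
with a scalar~$\lambda$, for generic and therefore for all values of the first derivatives.
The corner entry gives $\D_aX^0=0$, that is, $X^0=X^0(t)$.
In the lower $2\times2$ block, the part quadratic in $(\psi_1,\psi_1^*)$ is $ww^{\mathsf T}$,
where $w=X_\psi\psi_1+X_{\psi^*}\psi_1^*$.
A scalar $2\times2$ matrix of rank at most one is zero.
Thus $X=X(t,x)$ and $\lambda=\lambda(t,x)>0$.

Composing with a time change and possibly the time reversal, we make $X^0=t$.
In the variables $(t,x)$ the target operator then has the form $i\p_t+\lambda^{-1}\Delta+b(t,x)\cdot\nabla+\tilde V$.
Apply it to~$\Psi$ and eliminate $\Delta\psi$ and $\Delta\psi^*$ by~\eqref{eq:class}.
The terms quadratic in the first derivatives give $\Psi=A\psi+B\psi^*+C$ with coefficients depending on $(t,x)$.
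The terms with $\psi_t$ and $\psi_t^*$ give $(1-\lambda^{-1})A=(1+\lambda^{-1})B=0$.
Hence $B=0$, $A\ne0$ and $\lambda=1$.

Each map $X(t,\cdot)$ is thus a local isometry, and so it is affine.
After a shift and possibly a reflection, $X=\e^{\vartheta(t)R}x$ and $b=-i\dot\vartheta Rx$.
The terms with $\nabla\psi$ now give $2\nabla\ln A=i\dot\vartheta Rx$.
Since $Rx$ is not a gradient, $\dot\vartheta=0$ and $A=A(t)$.
A rotation and a gauge transformation make $X=x$ and $A=1$.
The remaining terms give $\tilde V=V$ and $L_VC=0$.
\end{proof}

\subsection{Determining equations for Lie symmetries}

For a real function $\tau(t)$, a real constant~$\kappa$ and an $\mathbb R^2$-valued function $\chi(t)$, put
\[
q=(\tau,\kappa,\chi):=\tau\p_t+\xi\cdot\nabla,\qquad \xi=\tfrac12\dot\tau x+\kappa Rx+\chi .
\]
As in~\cite{KPP}, let $M=i\psi\p_\psi-i\psi^*\p_{\psi^*}$, $I=\psi\p_\psi+\psi^*\p_{\psi^*}$ and
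\[
D(\tau)=\tau\p_t+\tfrac12\dot\tau\,x\cdot\nabla+\tfrac18\ddot\tau|x|^2M,\qquad
P(\chi)=\chi\cdot\nabla+\tfrac12(\dot\chi\cdot x)M .
\]

\begin{lemma}\label{lem:symmetries}
The Lie symmetries of~\eqref{eq:class} are the vector fields
\[
D(\tau)+\kappa J+P(\chi)+\sigma(t)M+\rho(t)I+\eta\p_\psi+\eta^*\p_{\psi^*},
\]
where $\sigma$ and $\rho$ are real, $\eta(t,x)$ solves~\eqref{eq:class}, and
\begin{equation}\label{eq:lift}
qV+\dot\tau V-\tfrac18\dddot\tau|x|^2-\tfrac12\ddot\chi\cdot x=\dot\sigma-i\dot\rho-\tfrac i2\ddot\tau .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:groupoid}, the flow of a Lie symmetry consists of maps
$\tilde t=T(t)$, $\tilde x=\dot T^{1/2}Ox+y(t)$, $\tilde\psi=A(t,x)\psi+C(t,x)$.
Its generator therefore projects to some~$q$ and has the $\psi$-component $f(t,x)\psi+\eta(t,x)$.
By the infinitesimal invariance criterion~\cite{Olv}, such a field is a symmetry if and only if
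$L_V$ annihilates its characteristic $\eta-(q-f)\psi$ by virtue of~\eqref{eq:class}. We have
\[
[L_V,q-f]=\dot\tau L_V+(i\xi_t-2\nabla f)\cdot\nabla-(qV+\dot\tau V+if_t+\Delta f).
\]
So the criterion says that $L_V\eta=0$ and both expressions in parentheses vanish.
The first of them gives $f=\frac i8\ddot\tau|x|^2+\frac i2\dot\chi\cdot x+\rho(t)+i\sigma(t)$,
and the second then gives~\eqref{eq:lift}.
\end{proof}

The symmetries with $\eta=0$ form the \emph{essential Lie invariance algebra}~$\gess$.
Denote its projection to the $(t,x)$-space by~$\mathfrak a$.
The right-hand side of~\eqref{eq:lift} can be any complex-valued function of~$t$.
Hence the Lie algebra~$\mathfrak a$ consists of all~$q$ that satisfy the \emph{classifying condition}
\begin{equation}\label{eq:C}
qV+\dot\tau V\equiv\tfrac18\dddot\tau|x|^2+\tfrac12\ddot\chi\cdot x .
\end{equation}
For each such~$q$, equation~\eqref{eq:lift} determines $\sigma$ and~$\rho$ up to constants.
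It is therefore enough to classify the pairs $(V,\mathfrak a)$.

\subsection{Properties of the projected algebras}

With $q=(\tau,\kappa,\chi)$ we associate the operator
$\Gamma_q=\tau\frac{\dd}{\dd t}-\frac12\dot\tau-\kappa R$ on $\mathbb R^2$-valued functions of~$t$.
For another field $s=(\tau_s,\kappa_s,\chi_s)$,
\begin{equation}\label{eq:bracket}
[q,s]=(\tau\dot\tau_s-\tau_s\dot\tau,\ 0,\ \Gamma_q\chi_s-\Gamma_s\chi).
\end{equation}
A time change, a shift, an orthogonal map and the time reversal send~$q$, respectively, to
\begin{equation}\label{eq:action}
(\dot T\tau,\kappa,\dot T^{1/2}\chi),\qquad (\tau,\kappa,\chi+\Gamma_qy),\qquad
(\tau,\kappa\det O,O\chi),\qquad (-\tau,\kappa,\chi),
\end{equation}
with the entries regarded as functions of the new time. Define the ideals
\[
\mathfrak v=\{q\in\mathfrak a\mid\tau=0\},\qquad \mathfrak p=\{q\in\mathfrak a\mid\tau=0,\ \kappa=0\},
\]
and let $k=\dim\mathfrak a/\mathfrak v$ be the number of independent time components.
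By Lemma~\ref{lem:groupoid} and~\eqref{eq:action},
every point transformation between equations from~$\mathcal F$ respects $\mathfrak a$, $\mathfrak v$ and~$\mathfrak p$.
We call the elements of~$\mathfrak p$ \emph{translations} and identify them with their entries~$\chi$.
If $V''$ is the Hessian of~$V$ with respect to~$x$, the gradient of~\eqref{eq:C} shows that
\begin{equation}\label{eq:Jacobi}
\chi\in\mathfrak p\quad\Longleftrightarrow\quad\ddot\chi=2V''\chi .
\end{equation}
Let $r\in\{0,1,2\}$ be the maximum over~$t$ of $\dim\{\chi(t)\mid\chi\in\mathfrak p\}$.

\begin{lemma}\label{lem:finite}
An element of~$\mathfrak a$ is determined by the values of $\tau,\dot\tau,\ddot\tau,\kappa,\chi,\dot\chi$
at any one time. In particular, $\dim\mathfrak a\leqslant8$.
\end{lemma}

\begin{proof}
The gradient of~\eqref{eq:C} expresses $\frac14\dddot\tau x+\frac12\ddot\chi$ linearly through $\tau,\dot\tau,\kappa,\chi$.
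Evaluating it at two different points~$x$ and solving for $\dddot\tau$ and~$\ddot\chi$,
we obtain, near any time, a homogeneous linear system of ordinary differential equations in normal form.
\end{proof}

Restriction to a subdomain is thus injective on~$\mathfrak a$,
so it cannot decrease the bounded integer $\dim\mathfrak a+\dim\mathfrak v+\dim\mathfrak p$.
Every nonempty open set therefore contains a \emph{regular} domain,
by which we mean one where further restriction changes none of the three spaces.
\emph{From now on all domains are regular, and we shrink them whenever convenient.}
For example, a function that is not identically zero may be assumed to have no zeros.

\begin{lemma}\label{lem:normal}
{\rm(i)} If $\tau\ne0$, an equivalence transformation takes a nonzero multiple of~$q$ to $\p_t$ (when $\kappa=0$)
or to $\p_t+J$ (when $\kappa\ne0$). No shift is needed if $\chi=0$.
These two fields belong to~$\mathfrak a$ if and only if $V\equiv W(x)$ and $V\equiv W(\omega)$, respectively, for some~$W$.

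{\rm(ii)} Shifts do not change~$\mathfrak p$, and a suitable shift makes $\nabla V(t,0)$ purely imaginary.
\end{lemma}

\begin{proof}
(i) Scale~$q$, and reflect if necessary, to get $\tau>0$ and $\kappa\in\{0,1\}$.
Apply the time change with $\dot T=1/\tau$ and then the shift with $\Gamma_qy=-\chi$.
Condition~\eqref{eq:C} becomes $(\p_t+\kappa J)V\equiv0$.

(ii) For $q\in\mathfrak p$ we have $\Gamma_q=0$.
Take a solution~$z$ of $\ddot z=2\operatorname{Re}\nabla V(t,z)$ and shift by $y=-z$.
\end{proof}

\section{Complete group classification}\label{sec:classification}

The classification rests on two lemmas.

\begin{lemma}\label{lem:spiral}
If $k\geqslant2$, then up to equivalence $V$ does not depend on~$t$ and satisfies
\begin{equation}\label{eq:spiral}
(\tfrac12x+\beta Rx)\cdot\nabla V+V=0,\qquad\text{that is,}\qquad
V=|x|^{-2}U(\phi-2\beta\ln|x|),
\end{equation}
for a real constant~$\beta$.
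\end{lemma}

\begin{proof}
After a time change, one element of~$\mathfrak a$ has the time component~$1$ and another has a nonconstant one.
Some linear combination~$s$ of them satisfies $\tau_s(t_0)=0$ and $\dot\tau_s(t_0)=1$ at some time~$t_0$.
By~\eqref{eq:bracket}, the time component of $[q,s]-q$ vanishes at~$t_0$ for every $q\in\mathfrak a$.
The linear map $q\mapsto[q,s]-q$ of the finite-dimensional space~$\mathfrak a$ is therefore not surjective,
and hence not injective. Choose $q\ne0$ with
\[
[q,s]=q .
\]
Being a commutator, $q$ has $\kappa=0$.
Suppose that also $\tau=0$. Then $\Gamma_s\chi+\chi=0$, and at~$t_0$ this equation and its derivative read
\[
(\tfrac12-\kappa_sR)\chi=0,\qquad(\tfrac32-\kappa_sR)\dot\chi=\tfrac12\ddot\tau_s\chi .
\]
Both matrices are invertible, so $\chi(t_0)=\dot\chi(t_0)=0$.
Lemma~\ref{lem:finite} gives $q=0$, a contradiction.

Thus $\tau\ne0$, and Lemma~\ref{lem:normal}(i) makes $q=\p_t$.
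The relation $[q,s]=q$ now says that $\dot\tau_s=1$ and $\dot\chi_s=0$.
Subtracting a multiple of~$q$ and making a constant shift, we obtain $s=(t,\beta,0)$.
Condition~\eqref{eq:C} for~$q$ gives $V=V(x)$.
For~$s$ it says that the left-hand side of the equation in~\eqref{eq:spiral} is a constant,
which we subtract from~$V$.
\end{proof}

\begin{lemma}\label{lem:rank1}
If $r=1$, then up to equivalence one of the following holds:
\begin{itemize}\itemsep=0ex
\item[\rm(a)] $\mathfrak p=\langle e_1,te_1\rangle$, and $\kappa=0$ for all $q\in\mathfrak a$;
\item[\rm(b)] $\mathfrak p=\langle h(t)\e^{tR}e_1\rangle$ with $h>0$, and $\kappa=\tau$ for all $q\in\mathfrak a$.
\end{itemize}
In both cases $\mathfrak v=\mathfrak p$.
\end{lemma}

\begin{proof}
Write a nonzero translation as $\chi=h(t)\e^{\vartheta(t)R}e_1$ with $h>0$.
For any $q\in\mathfrak a$, the translation $\Gamma_q\chi=[q,\chi]$ must be parallel to~$\chi$.
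Its component orthogonal to~$\chi$ is $(\tau\dot\vartheta-\kappa)R\chi$, so
\[
\kappa=\tau\dot\vartheta .
\]
By~\eqref{eq:Jacobi}, the translations are the functions $\mu(t)\chi$ with $\ddot\mu\chi+2\dot\mu\dot\chi=0$.
If $\vartheta$ is constant, a rotation and a time change give $\chi=e_1$,
and the last equation becomes $\ddot\mu=0$.
Otherwise a time change, preceded by a reflection if $\dot\vartheta<0$, gives $\vartheta=t$.
Then $\chi(t)$ and $\dot\chi(t)$ are linearly independent, and so $\dot\mu=0$.
\end{proof}

\begin{theorem}[{\cite[Section~8]{KPP}}]\label{thm:main}
Let $V$ be a smooth complex-valued potential.
Near each point of an open dense subset of its domain, an equivalence transformation takes $V$ to a potential from the list below
and takes $\gess$ onto the span of $M$, $I$ and the vector fields listed with that potential.

Conversely, every listed potential admits the listed fields.
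Each case contains potentials whose essential algebra is exactly this span,
and such potentials from different cases are not related by any point transformation.

In the list, $U$ is a complex-valued function or constant, and all other parameters are real.
Outside Cases~5, 8, 13 and~16, these other parameters of the potentials are constants.
\end{theorem}

\begin{enumerate}\setcounter{enumi}{-1}\itemsep=.4ex
\item $V=V(t,x)$:\quad no further fields.
\item $V=U(x_1,x_2)$:\quad $D(1)$.
\item $V=U(\omega_1,\omega_2)$:\quad $D(1)+J$.
\item $V=|x|^{-2}U(\phi-2\beta\ln|x|)$, $\beta>0$, $U'\ne0$:\quad $D(1)$, \ $D(t)+\beta J$.
\item $V=|x|^{-2}U(\phi)$, $U'\ne0$:\quad $D(1)$, \ $D(t)$, \ $D(t^2)-tI$.
\item $V=U(t,|x|)+(\dot\sigma-i\dot\rho)\phi$, where either $\sigma=t$ and $\rho=\rho(t)$, or $\sigma=0$ and $\rho\in\{0,t\}$:\\
$J+\sigma M+\rho I$.
\item $V=U(|x|)+(\alpha-i\beta)\phi$:\quad $J+\alpha tM+\beta tI$, \ $D(1)$.
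\item $V=U|x|^{-2}$, $U\ne0$:\quad $J$, \ $D(1)$, \ $D(t)$, \ $D(t^2)-tI$.
\item $V=U(t,x_2)+i\gamma(t)x_1$:\quad $P(e_1)-(\int\gamma\,\dd t)I$, \ $P(te_1)-(\int t\gamma\,\dd t)I$.
\item $V=U(x_2)+i\beta x_1$:\quad the fields of Case~8 for this potential, and $D(1)$.
\item $V=t^{-1}U(|t|^{-1/2}x_2)+i\beta|t|^{-3/2}x_1$:\quad the fields of Case~8 for this potential, and $D(t)$.
\item $V=(t^2+1)^{-1}U\big((t^2+1)^{-1/2}x_2\big)+i\beta(t^2+1)^{-3/2}x_1$:\\
the fields of Case~8 for this potential, and $D(t^2+1)-tI$.
\item $V=Ux_2^{-2}$, $U\ne0$:\quad $P(e_1)$, \ $P(te_1)$, \ $D(1)$, \ $D(t)$, \ $D(t^2)-tI$.
\item $V=U(t,\omega_2)+\frac14(\ddot h/h-1)\omega_1^2+(\dot h/h)\omega_1\omega_2-i(\dot\rho/h)\omega_1$, $h=h(t)\ne0$, $\rho=\rho(t)$:\\
$P(h\e^{tR}e_1)+\rho I$.
\item $V=U(\omega_2)+\frac14(\beta^2-1)\omega_1^2+\beta\omega_1\omega_2-i\alpha\beta\omega_1$, $\beta\ne0$:\\
$P(\e^{\beta t}\e^{tR}e_1)+\alpha\e^{\beta t}I$, \ $D(1)+J$.
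\item $V=U(\omega_2)-\frac14\omega_1^2+(\tilde\alpha-i\alpha)\omega_1$:\quad
$P(\e^{tR}e_1)+\tilde\alpha tM+\alpha tI$, \ $D(1)+J$.
\item $V=\frac14x\cdot S(t)x+i\nu(t)\cdot x$ with a symmetric matrix~$S$:\\
$P(\chi)-(\int\nu\cdot\chi\,\dd t)I$, where $\chi$ runs through four independent solutions of $\ddot\chi=S\chi$.
\item $V=\frac14\alpha x_1^2+\frac14\beta x_2^2+i\nu\cdot x$, where $\alpha\ne\beta$ or $\nu\ne0$:\\
the fields of Case~16 for this potential, and $D(1)$.
\item $V=\frac14\alpha\omega_1^2+\frac14\beta\omega_2^2+i\nu\cdot\omega$, where $\alpha\ne\beta$ or $\nu\ne0$:\\
the fields of Case~16 for this potential, and $D(1)+J$.
\item $V=0$:\quad $P(e_1)$, \ $P(te_1)$, \ $P(e_2)$, \ $P(te_2)$, \ $J$, \ $D(1)$, \ $D(t)$, \ $D(t^2)-tI$.
\end{enumerate}

\begin{remark}
The numbering is that of~\cite{KPP}.
The restriction to an open dense set is implicit there, for instance whenever a nonzero~$\tau$ is normalized to~$1$.
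We have corrected misprints in three cases.
In Case~10, the coefficients of~$I$ prescribed by Case~8 are $2\beta t|t|^{-3/2}$ and $-2\beta|t|^{1/2}$.
In Case~14, the quadratic terms are printed in~\cite{KPP} as $\frac14(\beta-1)\omega_1^2-\beta\omega_1\omega_2$,
whereas they must agree with Case~13 for $h=\e^{\beta t}$.
In Case~18, the substitution $\chi=\e^{tR}\theta$ gives
$\ddot\theta_1-2\dot\theta_2=(1+\alpha)\theta_1$ and $\ddot\theta_2+2\dot\theta_1=(1+\beta)\theta_2$;
the second equation is printed with $\dot\theta_2$ in place of~$\dot\theta_1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first find all pairs $(V,\mathfrak a)$ up to equivalence.
Each potential below is obtained as the general solution of~\eqref{eq:C} for the fields in question,
so it does admit them.

\step{$k\geqslant2$.}
Take $V$ as in~\eqref{eq:spiral}, on the product of an interval and a disc.
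Condition~\eqref{eq:C} becomes
\[
\chi\cdot\nabla V+(\kappa-\beta\dot\tau)JV=c(t)+\tfrac12\ddot\chi\cdot x+\tfrac18\dddot\tau|x|^2
\]
for some function~$c$.
Fix $t$ and move along an arc $\phi-2\beta\ln|x|=\mathrm{const}$ with the parameter $u=\ln|x|$.
The five terms are $\e^{-3u}$, $\e^{-2u}$, $1$, $\e^u$ and $\e^{2u}$ times trigonometric polynomials in $2\beta u$.
Distinct exponentials are linearly independent, so each term vanishes.
Hence $\mathfrak a$ is defined by
\[
\dddot\tau=0,\qquad(\kappa-\beta\dot\tau)JV=0,\qquad\ddot\chi=0,\qquad
\chi(t)\in K:=\{v\in\mathbb R^2\mid v\cdot\nabla V=0\ \text{for all }x\}.
\]
Differentiating~\eqref{eq:spiral} along a vector of~$K$ shows that $\beta RK\subseteq K$.

If $K=\mathbb R^2$, then $V=0$ (Case~19).
If $K$ is a line, then $\beta=0$, and a rotation gives $K=\mathbb Re_1$.
So $V=Ux_2^{-2}$ with $U\ne0$, and $\kappa=0$ (Case~12).
If $K=0$ and $JV=0$, we have Case~7.
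If $K=0$ and $JV\ne0$, then $\kappa=\beta\dot\tau$.
For $\beta=0$ this is Case~4.
For $\beta\ne0$ it forces $\ddot\tau=0$, and after a reflection, if necessary, $\beta>0$ (Case~3).

\medskip
In the next four steps $k\leqslant1$.
Thus either $\mathfrak a=\mathfrak v$, or $\mathfrak a=\mathfrak v+\langle q\rangle$ for a single field~$q$ with $\tau\ne0$.

\step{$r=0$.}
If $\mathfrak v=0$, we have Case~0 or, by Lemma~\ref{lem:normal}(i), one of Cases~1 and~2.
Otherwise $\mathfrak v$ is spanned by a field $(0,1,\chi)$, which the shift with $Ry=\chi$ turns into~$J$.
Then $JV\equiv0$, that is, $V=U(t,|x|)+c(t)\phi$.

Let $k=0$. A time change divides $c$ by~$\dot T$, and a reflection changes its sign.
So we can arrange that $\operatorname{Re}c=1$ or $c\in\{0,-i\}$ (Case~5).
For $k=1$, subtract a multiple of~$J$ from~$\pm q$ and change time to get $q=(1,0,\chi)$.
Since $[q,J]=(0,0,R\chi)$ lies in $\mathfrak p=0$, we have $q=\p_t$ (Case~6).

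\step{$r=1$, type (a).}
Since $e_1\in\mathfrak p$, we have $\p V/\p x_1\equiv0$.
By Lemma~\ref{lem:normal}(ii) we may take $V=U(t,x_2)+i\gamma(t)x_1$ with real~$\gamma$.
For $k=0$ this is Case~8.

Let $k=1$ and $q=(\tau,0,\chi)$.
The real part of the $x_1$-derivative of~\eqref{eq:C} gives $\dddot\tau=0$ and $\ddot\chi_1=0$.
We remove $\chi_1$ by subtracting a translation and $\chi_2$ by a shift along~$e_2$.
On the projective line, the field $\tau\p_t$ has a double zero, two real zeros or two conjugate zeros.
A linear fractional time change and a rescaling of~$q$ accordingly make $\tau=1$, $t$ or $t^2+1$.
The form of~$V$ survives both transformations, because $2\dot m=m^2$ for linear fractional~$T$.
Now~\eqref{eq:C} reads $q(\tau V)\equiv0$, so $\tau V$ may be taken to be a function of $|\tau|^{-1/2}x$. Therefore
\[
V=\tau^{-1}U(|\tau|^{-1/2}x_2)+i\beta|\tau|^{-3/2}x_1,
\]
which gives Cases~9, 10 and~11.

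\step{$r=1$, type (b).}
For $\chi=h\e^{tR}e_1$, condition~\eqref{eq:C} reads
$h\,\p V/\p\omega_1\equiv\frac12(\ddot h-h)\omega_1+\dot h\omega_2$. Hence
\[
V=U(t,\omega_2)+\tfrac14(\ddot h/h-1)\omega_1^2+(\dot h/h)\omega_1\omega_2+c(t)\omega_1 .
\]
For $k=0$, Lemma~\ref{lem:normal}(ii) makes $c$ purely imaginary (Case~13).

For $k=1$ we have $\tau=\kappa$, so a rescaling and a shift give $q=\p_t+J$ without changing~$\mathfrak p$.
Then $V$ is a function of~$\omega$ alone, and thus $\beta:=\dot h/h$ and $c$ are constants.
If $\beta=0$, this is Case~15.
If $\beta\ne0$, use the shift $y=\delta\e^{tR}e_2$ with a real constant~$\delta$.
It preserves~$q$, since $\Gamma_qy=0$, and it replaces $c$ by $c-\beta\delta$.
So $c$ can be made purely imaginary (Case~14).

\step{$r=2$.}
Applying~\eqref{eq:Jacobi} to two pointwise independent translations,
we see that $S:=2V''$ is real and depends only on~$t$.
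By Lemma~\ref{lem:normal}(ii) we may take $V=\frac14x\cdot S(t)x+i\nu(t)\cdot x$ with real~$\nu$.
Condition~\eqref{eq:C} splits into
\begin{equation}\label{eq:quadratic}
\ddot\chi=S\chi,\qquad
\tau\dot S+2\dot\tau S+\kappa(SR-RS)=\tfrac12\dddot\tau E,\qquad
\tau\dot\nu+\tfrac32\dot\tau\nu=\kappa R\nu .
\end{equation}
A solution with $\tau=0$ and $\kappa\ne0$ exists exactly when $S$ is scalar and $\nu=0$.
But then the only condition on~$\tau$ is a linear equation of order three, contrary to $k\leqslant1$.
Hence $\mathfrak v=\mathfrak p$, and $k=0$ gives Case~16.

For $k=1$ we can take $q$ with $\chi=0$, because the first equation in~\eqref{eq:quadratic} is decoupled from the others.
Lemma~\ref{lem:normal}(i) then uses no shift, and so it preserves the form of~$V$.
It makes $V$ a polynomial with constant coefficients in~$x$ or in~$\omega$.
A rotation diagonalizes the quadratic part (Cases~17 and~18).

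\step{Lifting to $\gess$.}
In Cases~3, 4, 7, 12 and~19, the left-hand side of~\eqref{eq:lift} vanishes for all $q\in\mathfrak a$.
In the other cases it vanishes for the chosen generator with $\tau\ne0$.
For these fields we can take $\sigma=0$ and $\rho=-\frac12\dot\tau+\mathrm{const}$.
For $J$ in Cases~5 and~6 the left-hand side equals~$c$.
For the translations in the last three steps it equals $i\gamma\chi_1$, $hc$ and $i\nu\cdot\chi$, respectively.
Integration gives the listed fields.

\step{Inequivalence.}
The invariants $k$, $\dim\mathfrak p$ and $\dim\mathfrak v$ distribute the cases as follows.
\begin{center}
\begin{tabular}{c|cccccc}
$(\dim\mathfrak p,\dim\mathfrak v)$&$(0,0)$&$(0,1)$&$(1,1)$&$(2,2)$&$(4,4)$&$(4,5)$\\\hline
$k=0$&0&5&13&8&16&--\\
$k=1$&1, 2&6&14, 15&9, 10, 11&17, 18&--\\
$k=2$&3&--&--&--&--&--\\
$k=3$&4&7&--&12&--&19
\end{tabular}
\end{center}
In the cells with several entries, $\mathfrak a=\mathfrak p+\langle q\rangle$.
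Since $\mathfrak p$ is abelian, the number~$\kappa$ and the operator $\Gamma_q=\operatorname{ad}q$ on~$\mathfrak p$
are invariantly defined up to nonzero real factors.
The vanishing of~$\kappa$ separates Case~1 from Case~2 and Case~17 from Case~18.
The operator $\Gamma_q|_{\mathfrak p}$ is multiplication by $\beta\ne0$ in Case~14 and is zero in Case~15.
In Cases~9, 10 and~11 its determinant is $0$, $-\frac14$ and~$1$, and the sign of this determinant is invariant.

\step{All cases occur.}
The algebras of the potentials~\eqref{eq:spiral} were computed exactly.
This settles Cases~3, 7, 12 and~19, as well as Case~4 with, say, $U=\phi$.

For the other cases we use potentials that are polynomial in~$x$, a property preserved by equivalence transformations.
A polynomial solution of~\eqref{eq:spiral} is zero, since $|x|^2V$ is constant along curves that tend to the origin.
So a polynomial potential has $k\leqslant1$ unless $\dim\mathfrak v=5$.
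In Cases~17 and~18, system~\eqref{eq:quadratic} gives $\dim\mathfrak v=4$, and hence the listed algebras are maximal.
In Case~16 take $V=x_1x_2+itx_1$.
The matrices $S$, $SR-RS$ and~$E$ are then linearly independent,
so~\eqref{eq:quadratic} gives first $\dot\tau=\kappa=0$ and then $\tau=0$.

In the remaining cases, omit the term with~$\phi$ and let $U$ (in Case~0, $V$ itself)
be the sum of the fourth powers of its arguments other than~$t$.
In Cases~0, 5, 8 and~13 multiply this sum by~$\e^{it}$.
These potentials are quartic, so $r\leqslant1$ and $k\leqslant1$.
In Cases~0--2, the quartic and cubic terms of~\eqref{eq:C} with $\tau=0$ give $\mathfrak v=0$.
In the other cases, Lemma~\ref{lem:rank1} shows that the listed fields with $\tau=0$ exhaust~$\mathfrak v$.
Finally, in Cases~0, 5, 8 and~13 the quartic part of~$V$ is $\e^{it}F$ with real $F\ne0$.
The quartic part of~\eqref{eq:C}, divided by~$\e^{it}$, has the imaginary part~$\tau F$, and so $k=0$.
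\end{proof}

\section{Conclusion}\label{sec:conclusion}

The twenty cases fall into two groups.
Five are specializations of the single potential~\eqref{eq:spiral}.
The other fifteen are the five algebras that fix time (Cases~0, 5, 8, 13 and~16)
and their extensions by one generator.

This division also explains why $k=2$ is impossible when $\mathfrak v\ne0$.
In~\cite{KPP} that constraint is obtained only by inspecting the finished classification.
Here it follows from the first step alone.
If $k=2$, then $\beta\ne0$ and $JV\ne0$ in~\eqref{eq:spiral},
and such a potential admits neither a rotation nor a translation.

The eigenvector argument of Lemma~\ref{lem:spiral} makes little use of the number of space variables.
It may therefore help in dimension~1+3, which we have not considered.

\begin{thebibliography}{99}\small\itemsep=0ex

\bibitem{Boy}
Boyer C.P., The maximal `kinematical' invariance group for an arbitrary potential,
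{\it Helv. Phys. Acta} {\bf 47} (1974), 589--605.

\bibitem{Kur}
Kurujyibwami C., {\it Admissible transformations and the group classification of Schr\"odinger equations},
Link\"oping Studies in Science and Technology, Dissertation No.~1846, Link\"oping University, 2017.

\bibitem{KBP}
Kurujyibwami C., Basarab-Horwath P. and Popovych R.O.,
Algebraic method for group classification of (1+1)-dimensional linear Schr\"odinger equations,
{\it Acta Appl. Math.} {\bf 157} (2018), 171--203, arXiv:1607.04118.

\bibitem{KPP}
Kurujyibwami C., Popovych D.R. and Popovych R.O.,
Algebraic method of group classification for semi-normalized classes of differential equations,
2024, arXiv:2408.16897.

\bibitem{KP}
Kurujyibwami C. and Popovych R.O.,
Equivalence groupoids and group classification of multidimensional nonlinear Schr\"odinger equations,
{\it J. Math. Anal. Appl.} {\bf 491} (2020), 124271, arXiv:2003.02781.

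\bibitem{Mil}
Miller W., Jr., {\it Symmetry and separation of variables}, Addison-Wesley, Reading, MA, 1977.

\bibitem{Nie72}
Niederer U., The maximal kinematical invariance group of the free Schr\"odinger equation,
{\it Helv. Phys. Acta} {\bf 45} (1972), 802--810.

\bibitem{Nie74}
Niederer U., The maximal kinematical invariance groups of Schr\"odinger equations with arbitrary potentials,
{\it Helv. Phys. Acta} {\bf 47} (1974), 167--172.

\bibitem{Nik}
Nikitin A.G., The maximal `kinematical' invariance group for an arbitrary potential revised,
2017, arXiv:1706.04555.

\bibitem{Olv}
Olver P.J., {\it Applications of Lie groups to differential equations}, 2nd ed., Springer, New York, 1993.

\bibitem{Ovs}
Ovsiannikov L.V., {\it Group analysis of differential equations}, Academic Press, New York, 1982.

\bibitem{PT}
Paliathanasis A. and Tsamparlis M.,
The geometric origin of Lie point symmetries of the Schr\"odinger and the Klein Gordon equations,
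2013, arXiv:1312.3942.

\end{thebibliography}

\end{document}
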